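\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{claim}[thm]{Claim}
\newtheorem{subclaim}{Claim}[thm]
\newtheorem{fact}[thm]{Fact}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmd}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand\s{\subseteq}
\newcommand\sq{\sqsubseteq^*}
\newcommand\rest{\mathbin{{\upharpoonright}\!\!{\upharpoonright}}}
\renewcommand\restriction{\mathbin\upharpoonright}
\newcommand\fa[1]{\textup{SDFA}(\mathcal P_{#1})}
\newcommand\fam[1]{\textup{SDFA}(\mathcal P^-_{#1})}
\newcommand\bb{\mathbb}
\newcommand\one{\mathbf 1}
\newcommand\br{\blacktriangleright}
\newcommand\coi{c.o.i.}
\newcommand\zfc{\textsf{\textup{ZFC}}}
\newcommand\gch{\textsf{\textup{GCH}}}
\newcommand\sh{\textsf{\textup{SH}}}
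\newcommand\ch{\textsf{\textup{CH}}}

\DeclareMathOperator\im{Im}
\DeclareMathOperator\cf{cf}
\DeclareMathOperator\dom{dom}
\DeclareMathOperator\otp{otp}
\DeclareMathOperator\acc{acc}
\DeclareMathOperator\ssup{ssup}
\DeclareMathOperator\cl{cl}
\DeclareMathOperator\col{col}

\title[A short derivation of a forcing axiom]{A short derivation of a forcing axiom from square and diamond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Lambie-Hanson and Rinot derived the forcing axiom $\fa\kappa$ from $\diamondsuit(\kappa)$ and $\square^B_\kappa$,
and used it to construct super-Souslin trees. We give a short proof of their theorem for every regular uncountable $\kappa$.
The filter is built by one recursion of length $\kappa^+$, in which coherence is demanded only modulo clubs.
We also state a continuity property of the order that the original argument uses tacitly,
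and show that, relative to a huge cardinal, the theorem can fail without it.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Trees}
For a regular uncountable cardinal $\kappa$, a tree of size $\kappa$ is \emph{$\kappa$-Souslin} if all of its chains and antichains have size less than $\kappa$.
The assertion that there is no such tree is denoted by $\sh_\kappa$, and the equation $2^\lambda=\lambda^+$ by $\ch_\lambda$.
Laver and Shelah \cite{LS} obtained a model of $\ch_{\aleph_0}$ and $\sh_{\aleph_2}$ from a weakly compact cardinal.
In the other direction, Shelah and Stanley \cite{SS} showed that $\ch_\lambda$ and $\sh_{\lambda^{++}}$ together make $\lambda^{++}$ inaccessible in $L$.
This lower bound was later raised:\footnote{We keep the lettering of the theorems of \cite{LHR}, and refer to the sections of its arXiv version.}

\begin{thma}[Lambie-Hanson and Rinot, \cite{LHR}]
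If $\lambda$ is uncountable, then $\ch_\lambda+\sh_{\lambda^{++}}$ implies that $\lambda^{++}$ is Mahlo in $L$.
\end{thma}

\subsection{Combinatorial constructions}
The trees behind Theorem~A come from a forcing axiom, $\fa\kappa$, which assembles objects of size $\kappa^+$ from pieces of size less than $\kappa$.
Its predecessors are the axioms of Velleman \cite{V82} and of Shelah and Stanley \cite{SS}, which rest on morasses,
and the principle of Shelah, Laflamme and Hart \cite{SLH}, which follows from diamond.
The main result of \cite{LHR}, and the subject of this paper, is the following.

\begin{thmb}
Let $\kappa$ be regular and uncountable. Then $\diamondsuit(\kappa)+\square^B_\kappa$ implies $\fa\kappa$.
\end{thmb}

The proof in \cite[\S5--6]{LHR} begins by building a $\kappa^+\times\kappa$ matrix of closed sets, whose limit levels are analyzed through enlarged direct limits.
A matrix of conditions is then laid over it by a double recursion with nine cases.
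That recursion separates active from non-active entries, and it has to carry conditions outside the dense $\kappa$-closed part $\bb Q$ of the poset.

We use no matrix of sets and no active entries. For each $\delta<\kappa^+$ of cofinality less than $\kappa$,
we build a decreasing $\kappa$-sequence in $\bb Q$, called a \emph{tower}, which generates the part of the filter below $\delta$.
A tower is subject to one rule: on a club, if the condition proposed by diamond is a lower bound for the terms so far, then it is the next term.
The rule makes the tower generic, and it lets us add a point on top without leaving $\bb Q$.
Different towers have to agree only on a club, so that limits of small cofinality are handled by intersecting clubs.
Square is needed only to get past ordinals of cofinality $\kappa$.

Several ingredients are borrowed. Choosing conditions in advance by guessing collapsed sequences,
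and settling at $\alpha\in\acc(C_\beta)$ what will later happen at $\beta$, are ideas of \cite[\S6]{LHR}.
The end of the proof of Claim~\ref{history} is what remains of their enlarged direct limit.
Generating sequences that agree on a club appear in \cite[Lemma~1.3]{SLH}, for posets in which short chains have canonical limits,
and our rule is in the spirit of the commitments of that paper.
Our use of square follows the pattern by which it prolongs strategies in games on posets; see \cite{V83} and \cite{IY}.

\subsection{The order at limit ordinals}
One point about the statement of Theorem~B has to be made explicit.
The proof in \cite{LHR} takes for granted that, for conditions living below a limit ordinal $\delta$,
if $q\rest\gamma\le p\rest\gamma$ for all $\gamma<\delta$, then $q\le p$.
This is how vertical limits are compared with earlier conditions in Subcases 2b and 2d of \cite[\S6.3]{LHR}.
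The property is among the axioms of \cite[Definition~1.1]{SLH}, but it is missing from the eight clauses printed in \cite[Definition~2.1]{LHR}.

We include it in the definition of $\mathcal P_\kappa$, as Clause~(\ref{cont}), and we ask for it only for conditions in $\bb Q$.
Every poset considered in \cite{LHR} satisfies it (see Section~\ref{cont_sect}), so Theorem~A and all other applications there are unaffected.
The clause cannot be dropped. Writing $\mathcal P^-_\kappa$ for the class defined by the eight printed clauses alone, we shall prove:

\begin{thmd}
Relative to a huge cardinal, it is consistent that $\diamondsuit(\aleph_2)$ and $\square_{\aleph_2}$ hold and $\fam{\aleph_2}$ fails.
\end{thmd}

The proof of Theorem~B occupies Sections \ref{diamond_sect}--\ref{main_sect} and uses no result of \cite{LHR}.
Theorem~D is proved independently in Section~\ref{cont_sect}.

\subsection{Notations and conventions}
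We fix a regular uncountable cardinal $\kappa$. \emph{Almost all $\xi$} means all $\xi$ in some club of $\kappa$.
Decreasing sequences need not be strictly decreasing.
For a set $x$ of ordinals, $\ssup(x)$ is the least ordinal including $x$ as a subset, $\acc(x):=\{\alpha\in x\mid \sup(x\cap\alpha)=\alpha>0\}$, and
$$\cl(x):=x\cup\{\alpha<\ssup(x)\mid\sup(x\cap\alpha)=\alpha>0\}.$$
We call $x$ \emph{closed} if $x=\cl(x)$, and write $\binom{\kappa^+}{\theta}$ for the family of closed subsets of $\kappa^+$ of order type $\theta$.
A \emph{\coi} (continuous order-preserving injection) is an order isomorphism between two closed subsets of $\kappa^+$.
Finally, $\Omega:=\{\delta<\kappa^+\mid\cf(\delta)<\kappa\}$; this set contains $0$ and all successor ordinals below $\kappa^+$.

\section{The forcing axiom}
The first two definitions are those of \cite[\S2]{LHR}, with Clause~(\ref{cont}) written out.

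\begin{defn}\label{class}
Let $(\bb P,\le)$ be a poset with greatest element $\one$, and let $\one\in\bb Q\s\bb P$.
The triple $(\bb P,\le,\bb Q)$ belongs to $\mathcal P_\kappa$ if it carries the following structure.
\begin{enumerate}
\item\label{realm} \textbf{(Realms)} Each $p\in\bb P$ has a \emph{realm} $x_p\in[\kappa^+]^{<\kappa}$.
Here $x_\one=\emptyset$, and $q\le p$ implies $x_q\supseteq x_p$. Every $x\in[\kappa^+]^{<\kappa}$ that includes $x_p$ is the realm of some $q\le p$.
\item\label{scope} \textbf{(Scope)} Put $\bb P_y:=\{p\in\bb P\mid x_p\s y\}$ and $\bb Q_y:=\bb Q\cap\bb P_y$.
We require $\bb P_\emptyset=\{\one\}$ and $\bb P_\kappa\s H_\kappa$.
\item\label{action} \textbf{(Actions)} Each \coi\ $\pi$ induces a map $p\mapsto\pi.p$ from $\bb P_{\dom(\pi)}$ to $\bb P$,
which preserves and reflects $\le$, sends members of $\bb Q$ into $\bb Q$, and satisfies $x_{\pi.p}=\pi[x_p]$.
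Identity maps act trivially, $\pi'.(\pi.p)=(\pi'\circ\pi).p$ when $\im(\pi)\s\dom(\pi')$, and $\pi.p$ depends only on $p$ and $\pi\restriction x_p$.
\item\label{restr} \textbf{(Restrictions)} For $p\in\bb P$ and $\alpha<\kappa^+$, among the conditions $r\ge p$ with realm $x_p\cap\alpha$ there is a least one, $p\rest\alpha$.
The map $p\mapsto p\rest\alpha$ preserves $\le$ and sends $\bb Q$ into $\bb Q$.
\item\label{vert} \textbf{(Vertical limits)} If $\xi<\kappa$ and $p_\eta=p_{\eta'}\rest\ssup(x_{p_\eta})$ whenever $\eta<\eta'<\xi$,
then exactly one $p$ with realm $\bigcup_{\eta<\xi}x_{p_\eta}$ satisfies $p\rest\ssup(x_{p_\eta})=p_\eta$ for all $\eta<\xi$.
It lies in $\bb Q$ if every $p_\eta$ does.
\item\label{sharp} \textbf{(Sharpness)} Members of $\bb Q$ have closed realms, and each $p\in\bb P$ has an extension in $\bb Q$ with realm $\cl(x_p)$.
\item\label{closure} \textbf{(Controlled closure)} Let $\langle q_\eta\mid\eta<\xi\rangle$ be decreasing in $\bb Q$, with $\xi<\kappa$.
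Let $x:=\bigcup_{\eta<\xi}x_{q_\eta}$ and $\alpha<\ssup(x)$, and let $r\in\bb Q_{\ssup(x\cap\alpha)}$ extend every $q_\eta\rest\alpha$.
Then some $q\in\bb Q$ extends every $q_\eta$, has realm $\cl(x_r\cup x)$, and satisfies $q\rest\ssup(x\cap\alpha)=r$.
\item\label{amalg} \textbf{(Amalgamation)} If $p\in\bb Q$, $\alpha<\ssup(x_p)$, and $q\in\bb P_\alpha$ extends $p\rest\alpha$,
then $p$ and $q$ have a greatest lower bound $r$, with $x_r=x_p\cup x_q$ and $r\rest\alpha=q$.
\item\label{cont} \textbf{(Continuity)} If $\delta<\kappa^+$ is a limit ordinal, $p,q\in\bb Q_\delta$,
and $q\rest\gamma\le p\rest\gamma$ for cofinally many $\gamma<\delta$, then $q\le p$.
\end{enumerate}
\end{defn}

\begin{defn}
A \emph{sharply dense system} is a family $\langle D_z\mid z\in\binom{\kappa^+}{\theta}\rangle$ of subsets of $\bb P$, for some $\theta<\kappa$, such that for each $z$:
\begin{itemize}
\item $z=\bigcap\{x_p\mid p\in D_z\}$;
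\item every $p\in\bb P$ has an extension in $D_z$ with realm $\cl(x_p\cup z)$;
\item if $\pi$ is a \coi\ and $z\s x_p\s\dom(\pi)$, then $p\in D_z$ iff $\pi.p\in D_{\pi[z]}$.
\end{itemize}
The axiom $\fa\kappa$ says that, given a member of $\mathcal P_\kappa$ and $\kappa$ many sharply dense systems,
some filter meets every set in every one of the systems.
\end{defn}

\begin{defn}
The principle $\square^B_\kappa$ provides a set $\Gamma\s\kappa^+$ of limit ordinals, containing all those of cofinality $\kappa$,
and for each $\beta\in\Gamma$ a club $C_\beta\s\beta$ of order type at most $\kappa$,
such that every $\alpha\in\acc(C_\beta)$ lies in $\Gamma$ and has $C_\alpha=C_\beta\cap\alpha$.
\end{defn}

For a sequence $\vec p=\langle p_\eta\mid\eta<\xi\rangle$ of conditions, we write
$$x(\vec p):=\bigcup\nolimits_{\eta<\xi}x_{p_\eta},\qquad y(\vec p):=\cl(x(\vec p)),\qquad\pi.\vec p:=\langle\pi.p_\eta\mid\eta<\xi\rangle.$$
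For $A\s\kappa^+$, we call $\langle p_\gamma\mid\gamma\in A\rangle\in\prod_{\gamma\in A}\bb Q_\gamma$ \emph{coherent} if $p_{\gamma'}\rest\gamma=p_\gamma$ for all $\gamma<\gamma'$ in $A$.
The first two parts of the next lemma will mostly be used without mention.

\begin{lemma}\label{basic}
Suppose that $(\bb P,\le,\bb Q)\in\mathcal P_\kappa$.
\begin{enumerate}
\item If $q\le r\in\bb P_\alpha$, then $q\rest\alpha\le r$. If $\beta\le\alpha$, then $(p\rest\alpha)\rest\beta=p\rest\beta$.
\item If $\pi.p$ is defined and $\pi[x_p\cap\alpha]=x_{\pi.p}\cap\alpha'$, then $\pi.(p\rest\alpha)=(\pi.p)\rest\alpha'$.
\item A decreasing sequence $\vec q$ in $\bb Q$ of length ${<}\kappa$ has a lower bound in $\bb Q$ with realm $y(\vec q)$.
\item If $\langle p_\gamma\mid\gamma\in A\rangle$ is coherent and $|A|<\kappa$, then exactly one $p\in\bb P_{\sup(A)}$ has $p\rest\gamma=p_\gamma$ for all $\gamma\in A$, and it lies in $\bb Q$.
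\end{enumerate}
\end{lemma}
\begin{proof}
(1) For $r\in\bb P_\alpha$ we have $r\rest\alpha=r$, so the first assertion is the monotonicity of restriction.
Applying it twice to $p\le p\rest\beta$ gives $(p\rest\alpha)\rest\beta\le p\rest\beta$. The reverse inequality holds by the minimality of $p\rest\beta$.

(2) The actions of $\pi$ and $\pi^{-1}$ are inverse isomorphisms between $\bb P_{\dom(\pi)}$ and $\bb P_{\im(\pi)}$,
and restrictions are defined from the order and the realms.

(3) If $x(\vec q)=\emptyset$, take $\one$. Otherwise, use controlled closure with $\alpha:=0$ and $r:=\one$.

(4) This restates the clause on vertical limits, since $p\rest\alpha$ depends only on $p$ and $x_p\cap\alpha$.
\end{proof}

\section{Diamond}\label{diamond_sect}
Until the end of Section~\ref{main_sect}, we assume $\diamondsuit(\kappa)$, and fix $(\bb P,\le,\bb Q)\in\mathcal P_\kappa$
and sharply dense systems $\langle D_{i,z}\mid z\in\binom{\kappa^+}{\theta_i}\rangle$ for $i<\kappa$.
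By adding a trivial system to the list, we may assume that $\theta_0=0$ and $D_{0,\emptyset}=\bb P$.

We are about to choose a sequence $\langle s_\xi\mid\xi<\kappa\rangle$ in $\bb Q_\kappa$.
It will propose a next term for each sequence $\vec p$ in $\bb Q$ of length $\xi<\kappa$, namely
$$s(\vec p):=e.(s_\xi\rest\theta),\quad\text{where }e:\theta\to y(\vec p)\text{ is the increasing enumeration}.$$
Note that $s(\vec p)\in\bb Q_{y(\vec p)}$. Whatever the $s_\xi$ are, Lemma~\ref{basic} and Clause~(\ref{action}) of Definition~\ref{class} give:
\begin{enumerate}[(S1)]
\item if $\vec r$ and $\vec p$ have the same length and $y(\vec r)=y(\vec p)\cap\gamma$, then $s(\vec r)=s(\vec p)\rest\gamma$;
\item if $\pi$ is a \coi\ and $y(\vec p)\s\dom(\pi)$, then $s(\pi.\vec p)=\pi.s(\vec p)$.
\end{enumerate}

\begin{defn}
The sequence $\vec p$ is \emph{guessed} if $s(\vec p)$ is a lower bound for $\vec p$.
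\end{defn}

\begin{lemma}\label{diamond}
The $s_\xi$ can be chosen so that the following holds.
Let $\vec p$ be a $\kappa$-sequence in $\bb Q$, not necessarily decreasing, such that $\vec p\restriction\xi$ has a lower bound with realm $y(\vec p\restriction\xi)$ for almost all $\xi$.
Let $i<\kappa$ and $z\in\binom{\kappa^+}{\theta_i}$, with $z\s x(\vec p)$.
Then, for stationarily many $\xi$, $\vec p\restriction\xi$ is guessed and $s(\vec p\restriction\xi)$ extends a member of $D_{i,z}$.
\end{lemma}
\begin{proof}
For a sequence $\vec p$ in $\bb Q$ of length ${<}\kappa$, with $e$ enumerating $y(\vec p)$, define the \emph{collapse}
$$\col(\vec p,i,z):=(e^{-1}.\vec p,\ i,\ e^{-1}[z\cap x(\vec p)])\in H_\kappa.$$
Call $(\vec p,i,z)$ a \emph{task} if $\vec p$ has limit length $\xi<\kappa$, $z\in\binom{\kappa^+}{\theta_i}$, $z\s x(\vec p)$, and
\begin{equation}\label{tame}
\acc(x(\vec p))=\bigcup\nolimits_{\eta<\xi}\acc(x(\vec p\restriction\eta)).
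\end{equation}
Its \emph{history} is $\langle\col(\vec p\restriction\eta,i,z)\mid\eta<\xi\rangle$.
A \emph{solution} is a lower bound $q\in\bb Q$ for $\vec p$ that has realm $y(\vec p)$ and extends a member of $D_{i,z}$.
The collapse of a task is a task, and $e$ carries its solutions onto those of the original.

\begin{subclaim}\label{history}
Tasks with the same history have the same collapse.
\end{subclaim}
\begin{proof}
Let $(\vec p,i,z)$ and $(\vec p\,',i,z')$ be such tasks, of length $\xi$.
For $\eta\le\xi$, put $x_\eta:=x(\vec p\restriction\eta)$ and $x'_\eta:=x(\vec p\,'\restriction\eta)$.
For each $\eta<\xi$, we are given a \coi\ $h_\eta:\cl(x_\eta)\to\cl(x'_\eta)$ that carries $\vec p\restriction\eta$ to $\vec p\,'\restriction\eta$ and $z\cap x_\eta$ to $z'\cap x'_\eta$.
It maps $x_\zeta$ onto $x'_\zeta$ for every $\zeta\le\eta$. Since isomorphisms of well-orders are unique,
$h:=\bigcup_{\eta<\xi}h_\eta\restriction x_\eta$ is an order isomorphism from $x_\xi$ onto $x'_\xi$.
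Each $h_\eta$ maps $\acc(x_\eta)$ onto $\acc(x'_\eta)$, so by \eqref{tame}, $h$ maps $\acc(x_\xi)$ onto $\acc(x'_\xi)$.

For any set $x$ of ordinals, $\cl(x)$ arises by inserting one point immediately before each $\gamma\in x\setminus\acc(x)$ for which $\otp(x\cap\gamma)$ is a nonzero limit ordinal.
Hence $h$ extends to a \coi\ from $\cl(x_\xi)$ onto $\cl(x'_\xi)$. This \coi\ carries $\vec p$ to $\vec p\,'$ and $z$ to $z'$.
\end{proof}

As $\diamondsuit(\kappa)$ implies $|H_\kappa|=\kappa$, there is a sequence $\langle d_\xi\mid\xi<\kappa\rangle$
such that every $f:\kappa\to H_\kappa$ satisfies $f\restriction\xi=d_\xi$ for stationarily many $\xi$.
If $d_\xi$ is the history of a task of length $\xi$ that has a solution, let $s_\xi$ be a solution of the collapse of that task. Otherwise, let $s_\xi:=\one$.

Now let $\vec p$, $i$ and $z$ be as in the statement.
For $\gamma\in\bigcup_{\eta<\kappa}\acc(x(\vec p\restriction\eta))$, let $g(\gamma)$ be the least $\eta$ with $\gamma\in\acc(x(\vec p\restriction\eta))$.
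Almost all $\xi$ are limit ordinals such that $z\s x(\vec p\restriction\xi)$ and $g[x(\vec p\restriction\xi)]\s\xi$, and then $(\vec p\restriction\xi,i,z)$ is a task.
For almost all $\xi$ this task has a solution: take a lower bound with realm $y(\vec p\restriction\xi)$,
and extend it into $D_{i,z}$ and then into $\bb Q$ without changing the realm.
For stationarily many of these $\xi$, the history is $d_\xi$.
By the Claim, $s_\xi$ then solves the collapsed task, so $s(\vec p\restriction\xi)$ solves the task itself.
\end{proof}

We fix such a choice of the $s_\xi$, and use it to select lower bounds.

\begin{defn}\label{bound}
Let $\vec q=\langle q_\eta\mid\eta<\xi\rangle$ be decreasing in $\bb Q$, with $\xi<\kappa$, and suppose that $\ssup(x(\vec q)\cap\delta)=\delta<\ssup(x(\vec q))$.
Let $r\in\bb Q_\delta$ extend every $q_\eta\rest\delta$.
By controlled closure, $\vec q$ has a lower bound $q\in\bb Q$ with $q\rest\delta=r$ and $\ssup(x_q)=\ssup(x(\vec q))$.
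Let $b_\delta(\vec q,r)$ be such a bound, choosing $s(\vec q)$ in case $\vec q$ is guessed and $s(\vec q)\rest\delta=r$.
\end{defn}

\section{Towers}\label{tower_sect}
\begin{defn}
For $\delta\in\Omega$, a \emph{$\delta$-tower} is a decreasing sequence $\vec p=\langle p_\xi\mid\xi<\kappa\rangle$ in $\bb Q$ such that $x(\vec p)=\delta$ and, for almost all $\xi$,
\begin{equation}\label{rule}\tag{$\star$}
\text{if }\vec p\restriction\xi\text{ is guessed, then }p_\xi=s(\vec p\restriction\xi).
\end{equation}
\end{defn}

Since $\cf(\delta)<\kappa$, all sufficiently late terms of a $\delta$-tower satisfy $\ssup(x_{p_\xi})=\delta$.
For any decreasing $\kappa$-sequence $\vec p$ in $\bb Q$, let $G(\vec p)$ be the filter on $\bb P$ that it generates.
If $\vec r$ is a $\gamma$-tower, we write $\vec r\sq\vec p$ to mean that $p_\xi\rest\gamma=r_\xi$ for almost all $\xi$.
Note that $\vec r\sq\vec q\sq\vec p$ implies $\vec r\sq\vec p$.

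\begin{lemma}\label{generic}
If $\vec p$ is a $\delta$-tower, then $G(\vec p)$ meets every $D_{i,z}$ with $z\s\delta$.
\end{lemma}
\begin{proof}
By Lemma~\ref{basic}(3), Lemma~\ref{diamond} applies to $\vec p$. At one of the stationarily many $\xi$ that it provides, \eqref{rule} holds.
Then $p_\xi$ extends a member of $D_{i,z}$.
\end{proof}

\begin{lemma}\label{agree}
Suppose that $\vec r$ is a $\gamma$-tower, $\vec p$ is a decreasing $\kappa$-sequence in $\bb Q$, and $\vec r\sq\vec p$.
Then $G(\vec r)\s G(\vec p)$ and, for almost all $\xi$, if $\vec p\restriction\xi$ is guessed, then $s(\vec p\restriction\xi)\rest\gamma=r_\xi$.
\end{lemma}
\begin{proof}
Let $E$ be a club on which $p_\eta\rest\gamma=r_\eta$. The inclusion holds because $p_\eta\le r_\eta$ for $\eta\in E$.
Take $\xi\in\acc(E)$ such that $\vec r$ satisfies \eqref{rule} at $\xi$ and $\ssup(x(\vec r\restriction\xi))=\gamma$.
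Then $x(\vec p\restriction\xi)\cap\gamma=x(\vec r\restriction\xi)$, and hence $y(\vec p\restriction\xi)\cap\gamma=y(\vec r\restriction\xi)$.
By (S1), $s(\vec p\restriction\xi)\rest\gamma=s(\vec r\restriction\xi)$.
If $\vec p\restriction\xi$ is guessed, this condition extends $p_\eta\rest\gamma=r_\eta$ for all $\eta\in E\cap\xi$.
So $\vec r\restriction\xi$ is guessed too, and $s(\vec r\restriction\xi)=r_\xi$.
\end{proof}

The next two lemmas extend towers through limits of small cofinality and by a single point.

\begin{lemma}\label{limit}
Suppose that $\delta\in\Omega$ is a nonzero limit ordinal, $A\s\Omega\cap\delta$ is cofinal in $\delta$ with $|A|<\kappa$,
and $\langle\vec p^{\,\gamma}\mid\gamma\in A\rangle$ is $\sq$-increasing, each $\vec p^{\,\gamma}$ being a $\gamma$-tower.
Then there is a $\delta$-tower $\vec p$ with $\vec p^{\,\gamma}\sq\vec p$ for all $\gamma\in A$.
Moreover, for every $\xi$ at which $\langle p^\gamma_\xi\mid\gamma\in A\rangle$ is coherent, $p_\xi\rest\gamma=p^\gamma_\xi$ for all $\gamma\in A$.
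\end{lemma}
\begin{proof}
The set $E$ of $\xi$ at which $\langle p^\gamma_\xi\mid\gamma\in A\rangle$ is coherent contains a club, since $|A|<\kappa$.
For $\xi\in E$, let $p_\xi$ be the condition given by Lemma~\ref{basic}(4). For $\xi\notin E$, let $p_\xi:=p_{\min(E\setminus\xi)}$.
By continuity,\footnote{This is our only use of Clause~(\ref{cont}) of Definition~\ref{class}.} $\vec p$ is decreasing.
Clearly, $x(\vec p)=\delta$ and $\vec p^{\,\gamma}\sq\vec p$ for all $\gamma\in A$.
By Lemma~\ref{agree}, for almost all $\xi\in E$, if $\vec p\restriction\xi$ is guessed, then $s(\vec p\restriction\xi)\rest\gamma=p^\gamma_\xi$ for all $\gamma\in A$.
In that case $s(\vec p\restriction\xi)=p_\xi$, by the uniqueness in Lemma~\ref{basic}(4).
\end{proof}

\begin{lemma}\label{succ}
Suppose that $\vec r$ is a $\delta$-tower, $p\in\bb Q_{\delta+1}$, and $p\rest\delta\in G(\vec r)$.
Then there is a $(\delta+1)$-tower $\vec q$ with $\vec r\sq\vec q$ and $p\in G(\vec q)$.
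\end{lemma}
\begin{proof}
If $\delta\notin x_p$, then $p\in G(\vec r)$ already, and we may replace $p$ by any member of $\bb Q$ with realm $\{\delta\}$. So assume $\delta\in x_p$.
Fix $\eta^*$ such that $r_{\eta^*}\le p\rest\delta$ and $\ssup(x_{r_{\eta^*}})=\delta$.

We first extend $p$ so that its restriction to $\delta$ is a term of $\vec r$.
Let $\vec t$ be obtained from $\vec r$ by putting $p$ in place of $r_0$.
For limit $\xi>\eta^*$, we have $y(\vec t\restriction\xi)=y(\vec r\restriction\xi)\cup\{\delta\}$.
This set is the realm of a lower bound for $\vec t\restriction\xi$: amalgamate $p$ with the bound for $\vec r\restriction\xi$ given by Lemma~\ref{basic}(3).
By Lemma~\ref{diamond} with $i=0$, there is therefore a limit $\zeta>\eta^*$ such that $\vec t\restriction\zeta$ is guessed and $\vec r$ satisfies \eqref{rule} at $\zeta$.
Put $q:=s(\vec t\restriction\zeta)$, so that $q\le p$.
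By (S1), $s(\vec r\restriction\zeta)=q\rest\delta$, and this is a lower bound for $\vec r\restriction\zeta$. Hence $q\rest\delta=r_\zeta$.

Now define, by recursion on $\xi<\kappa$,
$$q_\xi:=\begin{cases}q&\text{if }\xi\le\zeta;\\ b_\delta(\vec q\restriction\xi,r_\xi)&\text{if }\xi>\zeta.\end{cases}$$
Inductively, $\max(x_{q_\xi})=\delta$ and $q_\xi\rest\delta=r_{\max\{\xi,\zeta\}}$, so Definition~\ref{bound} applies at every step.
Thus $\vec q$ is decreasing, $\vec r\sq\vec q$, and $x(\vec q)=\delta+1$.
By Lemma~\ref{agree}, for almost all $\xi>\zeta$, if $\vec q\restriction\xi$ is guessed, then $s(\vec q\restriction\xi)\rest\delta=r_\xi$.
In that case $q_\xi=s(\vec q\restriction\xi)$, by the choice of $b_\delta$.
\end{proof}

\section{Proof of Theorem B}\label{main_sect}
\subsection{Setup}
Let $\langle C_\beta\mid\beta\in\Gamma\rangle$ witness $\square^B_\kappa$.
For a nonzero limit ordinal $\beta<\kappa^+$, put $c_\beta:=\acc(C_\beta)$ if $\beta\in\Gamma$, and $c_\beta:=\emptyset$ otherwise.
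Then $c_\beta$ is empty, has a maximum, or is a club in $\beta$.
Every $\alpha\in c_\beta$ is a limit ordinal in $\Omega$ with $c_\alpha=c_\beta\cap\alpha$.
If $\beta\in\Omega$, then $|c_\beta|<\kappa$. If $\cf(\beta)=\kappa$, then $c_\beta$ is a club in $\beta$ of order type $\kappa$.

For $\alpha<\delta<\kappa^+$, let $\sigma_{\alpha,\delta}$ be the \coi\ with domain $\alpha+2$ that fixes every ordinal $\le\alpha$ and sends $\alpha+1$ to $\delta$.
For $\gamma<\alpha<\delta$, $t\in\bb P_{\alpha+2}$ and $\mu\le\delta$, we have
$$\sigma_{\alpha,\delta}\circ\sigma_{\gamma,\alpha+1}=\sigma_{\gamma,\delta}\qquad\text{and}\qquad(\sigma_{\alpha,\delta}.t)\rest\mu=t\rest\min\{\mu,\alpha+1\}.$$

\subsection{Hypotheses}
By recursion on $\delta\in\Omega$, we construct a $\delta$-tower $\vec p^{\,\delta}$.
When $\alpha\in\Omega$ is a nonzero limit, we also choose a condition $q_\alpha\in\bb Q$, immediately after $\vec p^{\,\alpha}$.
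Its top point $\alpha+1$ stands in for all the ordinals $\beta$ of cofinality $\kappa$ with $\alpha\in c_\beta$. We maintain the following:
\begin{enumerate}[(i)]
\item $\vec p^{\,\gamma}\sq\vec p^{\,\delta}$ for all $\gamma<\delta$ in $\Omega$;
\item $\max(x_{q_\alpha})=\alpha+1$, $c_\alpha\s x_{q_\alpha}$, and $q_\alpha\le\sigma_{\gamma,\alpha+1}.q_\gamma$ for all $\gamma\in c_\alpha$;
\item $q_\alpha\rest\delta\in G(\vec p^{\,\delta})$ for $\delta\in\{\alpha,\alpha+1,\alpha+2\}$.
\end{enumerate}
This suffices. Indeed, by (i) and Lemma~\ref{agree}, $\bigcup_{\delta\in\Omega}G(\vec p^{\,\delta})$ is an increasing union of filters,
and by Lemma~\ref{generic} it meets every $D_{i,z}$.

\subsection{The construction}
We start with the $0$-tower, all of whose terms are $\one$. Three cases remain.

\medskip\noindent\textbf{Case 1: $\delta=\beta+1$ with $\beta\in\Omega$.}
Apply Lemma~\ref{succ} to $\vec p^{\,\beta}$.
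If $\delta\in\{\alpha+1,\alpha+2\}$ for a nonzero limit $\alpha\in\Omega$, take $p:=q_\alpha\rest\delta$; this is allowed by (iii) at $\beta$, and it secures (iii) at $\delta$.
Otherwise, take $p:=\one$.

\medskip\noindent\textbf{Case 2: $\delta=\alpha$ is a limit ordinal.}
Obtain $\vec p^{\,\alpha}$ from Lemma~\ref{limit}, using $A:=c_\alpha$ if $c_\alpha$ is cofinal in $\alpha$, and any suitable $A$ if it is not.
It remains to choose $q_\alpha$ satisfying (ii) and $q_\alpha\rest\alpha\in G(\vec p^{\,\alpha})$.

$\br$ If $c_\alpha=\emptyset$, let $q_\alpha$ be any member of $\bb Q$ with realm $\{\alpha+1\}$.

$\br$ If $\gamma=\max(c_\alpha)$, use (iii) to find a term $t\le q_\gamma$ of $\vec p^{\,\gamma+2}$ with $\gamma\in x_t$, and let $q_\alpha:=\sigma_{\gamma,\alpha+1}.t$.
As $c_\alpha=c_\gamma\cup\{\gamma\}$, (ii) follows from (ii) at $\gamma$. Also, $q_\alpha\rest\alpha=t\rest(\gamma+1)\in G(\vec p^{\,\alpha})$.

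$\br$ If $c_\alpha$ is cofinal in $\alpha$, enumerate it increasingly as $\langle\gamma_\eta\mid\eta<\xi\rangle$, and put
$$\vec t^{\,\alpha}:=\langle\sigma_{\gamma_\eta,\alpha+1}.q_{\gamma_\eta}\mid\eta<\xi\rangle.$$
By (ii), this sequence is decreasing and $c_\alpha\cup\{\alpha+1\}\s x(\vec t^{\,\alpha})\s\alpha\cup\{\alpha+1\}$.
By (iii), each $t^\alpha_\eta\rest\alpha=q_{\gamma_\eta}\rest(\gamma_\eta+1)$ lies in $G(\vec p^{\,\alpha})$.
Since $\xi<\kappa$, there is a least $\zeta\ge\xi$ such that $p^\alpha_\zeta$ extends all of these restrictions. Let
$$q_\alpha:=b_\alpha(\vec t^{\,\alpha},p^\alpha_\zeta).$$
Then (ii) holds, and $q_\alpha\rest\alpha=p^\alpha_\zeta\in G(\vec p^{\,\alpha})$.

\medskip\noindent\textbf{Case 3: $\delta=\beta+1$ with $\cf(\beta)=\kappa$.}
Enumerate $c_\beta$ increasingly as $\langle\gamma_\xi\mid\xi<\kappa\rangle$, and let $\vec p^{\,\delta}$ be the sequence $\vec p$ given by
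$$p_\xi:=\sigma_{\gamma_\xi,\beta}.q_{\gamma_\xi}.$$
By (ii), $\vec p$ is decreasing. If $\xi$ is a nonzero limit and $\alpha=\gamma_\xi$, then $c_\alpha=\{\gamma_\eta\mid\eta<\xi\}$ is cofinal in $\alpha$,
and $\vec p\restriction\xi=\sigma_{\alpha,\beta}.\vec t^{\,\alpha}$.

\begin{claim}\label{first}
For almost all $\xi$, writing $\alpha:=\gamma_\xi$, we have $q_\alpha=b_\alpha(\vec t^{\,\alpha},p^\alpha_\xi)$, and $p^\alpha_\xi\rest\gamma_\eta=p^{\gamma_\eta}_\xi$ for all $\eta<\xi$.
\end{claim}
\begin{proof}
For each $\eta<\kappa$, use (i) and (iii) to pick $g(\eta)<\kappa$ with $p^{\gamma_{\eta+1}}_{g(\eta)}\le q_{\gamma_\eta}\rest(\gamma_\eta+1)$.
By (i) and a diagonal intersection, almost all $\xi$ are limit ordinals closed under $g$ for which $\langle p^{\gamma_\eta}_\xi\mid\eta<\xi\rangle$ is coherent.
Fix such a $\xi$. The last sentence of Lemma~\ref{limit} gives $p^\alpha_\xi\rest\gamma_\eta=p^{\gamma_\eta}_\xi$ for all $\eta<\xi$. Consequently, for all $\eta<\xi$,
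$$p^\alpha_\xi\le p^{\gamma_{\eta+1}}_\xi\le p^{\gamma_{\eta+1}}_{g(\eta)}\le t^\alpha_\eta\rest\alpha.$$
So the ordinal $\zeta$ used to define $q_\alpha$ was $\xi$ itself.
\end{proof}

For $\xi$ as in Claim~\ref{first}, we have $p_\xi\rest\alpha=q_\alpha\rest\alpha=p^\alpha_\xi$, and hence $p_\xi\rest\gamma_\eta=p^{\gamma_\eta}_\xi$ for all $\eta<\xi$.
Thus $\vec p^{\,\gamma_\eta}\sq\vec p$ for every $\eta<\kappa$. This gives (i) and $x(\vec p)=\beta+1$.

\begin{claim}
The sequence $\vec p$ satisfies \eqref{rule} for almost all $\xi$.
\end{claim}
\begin{proof}
By Lemma~\ref{agree} and a diagonal intersection, for almost all $\xi$, if $\vec p\restriction\xi$ is guessed,
then $s(\vec p\restriction\xi)\rest\gamma_\eta=p^{\gamma_\eta}_\xi$ for all $\eta<\xi$.
Fix such a $\xi$ that also satisfies Claim~\ref{first}, put $\alpha:=\gamma_\xi$, and suppose that $\vec p\restriction\xi$ is guessed.
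By the uniqueness in Lemma~\ref{basic}(4), $s(\vec p\restriction\xi)\rest\alpha=p^\alpha_\xi$.
By (S2), $s(\vec p\restriction\xi)=\sigma_{\alpha,\beta}.s(\vec t^{\,\alpha})$.
It follows that $\vec t^{\,\alpha}$ is guessed and $s(\vec t^{\,\alpha})\rest\alpha=p^\alpha_\xi$.
Therefore $q_\alpha=b_\alpha(\vec t^{\,\alpha},p^\alpha_\xi)=s(\vec t^{\,\alpha})$, and applying $\sigma_{\alpha,\beta}$ yields $p_\xi=s(\vec p\restriction\xi)$.
\end{proof}

So $\vec p$ is a $\delta$-tower. The recursion is complete, and Theorem~B is proved.\qed

\section{The continuity clause}\label{cont_sect}
Four posets are used in \cite[\S3--4]{LHR}: Cohen forcing, and the posets for $\kappa^{<\kappa}=\kappa$, for $\square^B_\kappa$, and for a super-Souslin tree.
In each of them, $q\le p$ is a conjunction of requirements, each involving only the parts of $p$ and $q$ up to some ordinal of $x_p$.
That is, $q\le p$ iff $q\rest(\beta+1)\le p\rest(\beta+1)$ for all $\beta\in x_p$. So all four satisfy Clause~(\ref{cont}).

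We now show what happens without this clause.

\begin{prop}\label{finite}
Suppose that $\kappa=\lambda^+$ and $\fam\kappa$ holds. Then there are functions $f_\alpha:\kappa\to\lambda$, for $\alpha<\kappa^+$,
such that for every $z\s\kappa^+$ of order type $\omega$, the map $\alpha\mapsto f_\alpha(\zeta)$ is finite-to-one on $z$ for all sufficiently large $\zeta<\kappa$.
\end{prop}
\begin{proof}
Let $\bb P$ consist of all functions $p:x_p\to{}^{<\kappa}\lambda$ with $x_p\in[\kappa^+]^{<\kappa}$. Put $q\le p$ iff:
\begin{itemize}
\item $x_q\supseteq x_p$, and $q(\alpha)\supseteq p(\alpha)$ for all $\alpha\in x_p$;
\item for each $(\zeta,\nu)\in\kappa\times\lambda$, only finitely many $\alpha\in x_p$ have $(\zeta,\nu)\in q(\alpha)\setminus p(\alpha)$.
\end{itemize}
Let $\bb Q$ consist of those $p$ for which $x_p$ is closed and all the sequences $p(\alpha)$ have the same length.
A union of two finite sets is finite, so $\le$ is transitive and, for all $u,p\in\bb P$ and $\alpha<\kappa^+$,
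\begin{equation}\label{split}
u\le p\quad\text{iff}\quad u\le p\restriction\alpha\ \text{ and }\ u\le p\restriction(x_p\setminus\alpha).
\end{equation}
Given $x_p\s y\in[\kappa^+]^{<\kappa}$ and $\ell<\kappa$ bounding the lengths in $p$, we can \emph{pad} $p$ to a condition $q\le p$ with realm $y$ and all lengths equal to $\ell$.
To do so, fix an injection $j:y\to\lambda$, and continue each $p(\alpha)$ (the empty sequence, if $\alpha\notin x_p$) with the constant value $j(\alpha)$.

We check Clauses (\ref{realm})--(\ref{amalg}) of Definition~\ref{class}.
With $\pi.p:=p\circ\pi^{-1}$, $p\rest\alpha:=p\restriction\alpha$, and unions as vertical limits, Clauses (\ref{scope})--(\ref{vert}) are immediate.
Padding gives (\ref{realm}) and (\ref{sharp}). For (\ref{amalg}), the greatest lower bound is $q\cup p\restriction(x_p\setminus\alpha)$, by \eqref{split}.

For (\ref{closure}), let $q_\eta$, $x$, $\alpha$ and $r$ be as there, and let $t$ be the coordinatewise union of the $q_\eta$.
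The sequences in $t$ have a common length $\ell$. For each $\eta$ and each $\zeta<\ell$, there is $\eta'\ge\eta$ such that all sequences in $q_{\eta'}$ are defined at $\zeta$.
Since $q_{\eta'}\le q_\eta$, it follows that $t\le q_\eta$.
If $x\cap\alpha\ne\emptyset$, the sequences in $r$ have a common length $\ell'\ge\ell$; otherwise $r=\emptyset$, and we put $\ell':=\ell$.
Pad $t$ to a condition $t'$ with realm $\cl(x_r\cup x)$ and length $\ell'$.
Let $q$ agree with $r$ below $\ssup(x\cap\alpha)$, and with $t'$ from there on.
Then $q\in\bb Q$, and $q\le q_\eta$ for all $\eta$ by \eqref{split}. Thus $(\bb P,\le,\bb Q)\in\mathcal P^-_\kappa$.

For $\zeta<\kappa$ and $z\in\binom{\kappa^+}{\omega}$, let $D_{\zeta,z}$ be the set of $p$ such that $z\s x_p$ and $\zeta\in\dom(p(\alpha))$ for all $\alpha\in z$.
By padding, these sets form a sharply dense system for each $\zeta$.
Let $G$ be a filter meeting all of them, and put $f_\alpha:=\bigcup\{p(\alpha)\mid p\in G,\ \alpha\in x_p\}$.
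Any $z\s\kappa^+$ of order type $\omega$ is closed, so we may fix $p\in G\cap D_{0,z}$.
If $\zeta$ exceeds all the lengths in $p$, take $q\le p$ in $G\cap D_{\zeta,z}$.
By the definition of $\le$, the map $\alpha\mapsto q(\alpha)(\zeta)=f_\alpha(\zeta)$ is finite-to-one on $z$.
\end{proof}

An ideal $I$ on $\kappa$ is \emph{$\kappa$-dense} if there is a family of at most $\kappa$ sets outside $I$
such that every set outside $I$ includes one of them modulo $I$. Our ideals are proper and contain all bounded sets.

\begin{fact}[Eskew and Hayut, \cite{EH}]
Relative to a huge cardinal, it is consistent that $\gch$ holds and $\aleph_2$ carries an $\aleph_2$-complete, $\aleph_2$-dense ideal.
\end{fact}

\begin{proof}[Proof of Theorem~D]
Start from such a model, with ideal $I$ on $\kappa:=\aleph_2$, and force $\square_\kappa$ with Jensen's poset.\footnote{For the compatibility of dense ideals with square, see also \cite[Theorem~4.3]{E}.}
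This poset is $(\kappa+1)$-strategically closed (see \cite[\S6]{CFM}), so it adds no $\kappa$-sequences of ground model sets.
In the extension, $I$ is therefore still $\kappa$-complete and $\kappa$-dense.
Also, $2^{\aleph_1}=\aleph_2$ still holds, and this implies $\diamondsuit(\aleph_2)$ by \cite{Sh}.

Suppose that $\fam\kappa$ holds there, and let $\langle f_\alpha\mid\alpha<\kappa^+\rangle$ be given by Proposition~\ref{finite}.
By $\kappa$-completeness, each $f_\alpha$ takes some constant value $\nu_\alpha$ on a set outside $I$, and hence, modulo $I$, on a member $X_\alpha$ of the dense family.
There are only $\kappa$ possible pairs $(\nu_\alpha,X_\alpha)$, so this pair is constant on some $z\s\kappa^+$ of order type $\omega$.
By completeness again, the set of $\zeta$ for which $\alpha\mapsto f_\alpha(\zeta)$ is constant on $z$ lies outside $I$.
It is therefore unbounded in $\kappa$, a contradiction.
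\end{proof}

\end{document}
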